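\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Problem}[Thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\cI}{{\mathcal I}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\dimv}{\underline{\dim}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\gldim}{\operatorname{gl.dim}}
\newcommand{\idim}{\operatorname{inj.dim}}

\begin{document}

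\title{Algebras with equidimensional module varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite-dimensional algebras without loops for which all
connected components of all module varieties are equidimensional.
They are the quotients $\Pi/I_w$ of preprojective algebras attached to Weyl
group elements $w$, where the preprojective relations are allowed to be deformed.
The irreducible components are then parametrized by a Demazure crystal.
For every other algebra without loops, the differences between the dimensions
of components grow quadratically.
Bobi\'nski and Schr\"oer's theorem on irreducible module varieties corresponds
to the case of Coxeter elements.
For arbitrary algebras, equidimensionality forces the selfinjective dimension
to be at most one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\parskip2mm


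\section{Introduction and main result}

\subsection{Introduction}
Fix an algebraically closed field $K$ of any characteristic and a
finite-dimensional $K$-algebra $A$.
The $A$-module structures on $K^d$ form an affine scheme $\md(A,d)$.
Requiring these schemes to be well behaved for every $d$ is a strong condition
on $A$, as the following two results show.

\begin{Thm}[Bongartz \cite{Bo}, Bobi\'nski--Schr\"oer \cite{BS1}]\label{thm:known}
The algebra $A$ is hereditary if and only if all the schemes $\md(A,d)$ are smooth.
If the quiver of $A$ has no loops, this is also equivalent to the irreducibility
of all their connected components.
\end{Thm}

Irreducibility in the presence of loops was studied further in \cite{BS2,B,BZ}.

Some of the most important module varieties are very reducible.
For the preprojective algebra of a Dynkin quiver, the irreducible components
parametrize the canonical basis.
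The regularity which survives in this example was found by Lusztig \cite{L}:
all components with a given dimension vector have the same dimension.

We say that $A$ is \emph{geometrically equidimensional} if every connected
component of every $\md(A,d)$ is equidimensional.

\begin{Problem}\label{problem}
Which algebras are geometrically equidimensional?
\end{Problem}

We solve Problem~\ref{problem} for all algebras without loops.
The answer is a converse to Lusztig's theorem: equidimensionality alone forces
$A$ to satisfy preprojective relations, up to deformation, and the remaining
relations are prescribed by an element of a Weyl group.

By \cite{Bo} the problem is invariant under Morita equivalence.
We therefore take $A = KQ/\cI$ with $\cI$ admissible, and ask when the scheme
$\rep(A,\bd)$ of representations is equidimensional for every dimension vector $\bd$.

\subsection{Main result}\label{sec:main}
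Let $\Gamma$ be a finite graph without loops, with $m_{ij}$ edges between the
vertices $i$ and $j$.
Let $W$ be the Weyl group of the associated symmetric Kac--Moody algebra, with
simple reflections $s_i$.
Let $\ov\Gamma$ be the quiver with $m_{ij}$ arrows $i \to j$ for each ordered pair $(i,j)$.

Suppose that $\rho$ is a linear combination of paths of length at least two from $i$ to $i$.
The coefficients of the paths $i \to j \to i$ in $\rho$ form a matrix $\rho^{(j)}$,
with rows indexed by the arrows $j \to i$ and columns by the arrows $i \to j$.
We call $\rho$ a \emph{mesh relation} at $i$ if $\rho^{(j)}$ is invertible for every
neighbour $j$ of $i$.
There is no condition on the longer paths.
A \emph{mesh algebra} of $\Gamma$ is an algebra
\[
\Pi = K\ov\Gamma/(\rho_i \mid i \text{ a vertex of } \Gamma),
\]
where $\rho_i$ is a mesh relation at $i$.
The classical preprojective algebra is the basic example.

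Put $I_i := \Pi(1-e_i)\Pi$.
For a reduced expression $w = s_{i_1} \cdots s_{i_t}$ in $W$ let
\[
I_w := I_{i_1} \cdots I_{i_t}
\qquad\text{and}\qquad
\Pi_w := \Pi/I_w.
\]
The algebra $\Pi_w$ is finite-dimensional and does not depend on the reduced
expression (Proposition~\ref{prop:extremal}).
For classical preprojective algebras this construction is due to Iyama and Reiten
\cite{IR} and to Buan, Iyama, Reiten and Scott \cite{BIRS}.
It underlies the categorification of the cluster structures on unipotent cells \cite{BIRS,GLS}.

\begin{Thm}\label{thm:main}
For an algebra $A = KQ/\cI$ whose quiver has no loops, the following are equivalent:
\begin{itemize}
\item[(i)]
$A$ is geometrically equidimensional;
\item[(ii)]
any two $A$-modules $M$ and $N$ with the same dimension vector satisfy
\[
\dim\End_A(M) - \dim\Ext^1_A(M,M) \le \dim\End_A(N);
\]
\item[(iii)]
$A \cong \Pi_w$ for a mesh algebra $\Pi$ of some graph $\Gamma$ and some $w \in W$.
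\end{itemize}
If these conditions hold, then $\Gamma$ can be chosen with vertex set $Q_0$, and
\[
\dim \rep(A,\bd) = \sum_{i<j} m_{ij}d_id_j
\]
for all $\bd$.
If they fail, then there is some $\bd$ such that, for every $n \ge 1$, the scheme
$\rep(A,n\bd)$ has two irreducible components whose dimensions differ by at least $n^2$.
\end{Thm}

Coxeter elements give the hereditary algebras, and the longest element of a finite
Weyl group gives Lusztig's example.
For an example in between, take the preprojective algebra with quiver
$1 \rightleftarrows 2 \rightleftarrows 3$ and set the path $1 \to 2 \to 3$ equal to zero.
This corresponds to an element of length five in the symmetric group on four letters.

We can also list the irreducible components.
Let $B(\infty)$ be the crystal of the negative half of the quantum group of $\Gamma$,
and for $v \in W$ let $B_v(\infty) \subseteq B(\infty)$ be Kashiwara's Demazure crystal \cite{Ka}.

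\begin{Thm}\label{thm:crystal}
For any mesh algebra $\Pi$, the irreducible components of $\rep(\Pi_w,\bd)$ are in
bijection with the elements of weight $-\bd$ in $B_{w^{-1}}(\infty)$.
\end{Thm}

The two extreme cases are characterized as follows.

\begin{Cor}\label{cor:extreme}
Let $A = KQ/\cI$, where $Q$ has no loops.
\begin{itemize}
\item[(a)]
$A$ is selfinjective and geometrically equidimensional if and only if
$A \cong \Pi_{w_0}$, where $\Pi$ is a mesh algebra of a disjoint union of
Dynkin graphs and $w_0$ is the longest element of $W$.
\item[(b)]
$A$ is hereditary if and only if all $\rep(A,\bd)$ are irreducible, if and only if
all $\rep(A,\bd)$ are Cohen--Macaulay.
In the last condition one may use either the schemes or their reductions.
\end{itemize}
\end{Cor}

The first equivalence in (b) is the theorem of Bobi\'nski and Schr\"oer quoted above.

\subsection{Algebras with loops}
We do not obtain a classification when loops are allowed.
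In particular, we do not settle the conjecture of \cite{BS1} on algebras with
loops and irreducible module varieties.
The first step of our proof, however, works for all algebras.

\begin{Thm}\label{thm:gorenstein}
Let $A = KQ/\cI$ be geometrically equidimensional.
Then $\idim({_A}A) \le 1$ and $\idim(A_A) \le 1$, and $Q$ has at most two loops at each vertex.
\end{Thm}

Under the stronger hypothesis of irreducibility, the finiteness of these injective
dimensions was shown in \cite[Section~4]{BS1}.

\begin{Cor}\label{cor:loops}
Let $A = KQ/\cI$ be arbitrary.
\begin{itemize}
\item[(a)]
If $\gldim(A) < \infty$, then $A$ is geometrically equidimensional if and only if it is hereditary.
\item[(b)]
$A$ is isomorphic to some $\Pi_w$ if and only if $A$ is geometrically equidimensional
and $\dim\rep(A,\bd)$ is a polynomial function of $\bd$.
\item[(c)]
$A$ is hereditary if and only if all the schemes $\rep(A,\bd)$ are reduced and Cohen--Macaulay.
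\end{itemize}
\end{Cor}

\subsection{Related work}
The main new result is the implication (i)$\Rightarrow$(iii) of Theorem~\ref{thm:main}.
It is proved in Sections~\ref{sec:rigid} and~\ref{sec:noloops}.
Its starting point, comparing dimensions after adding many copies of a rigid module,
is suggested by the use of projective modules in \cite[Section~5.5]{BS1}.

For the classical relations over $\mathbb{C}$, the implication (iii)$\Rightarrow$(i) and
Theorem~\ref{thm:crystal} are essentially known.
They are unframed counterparts of Savage's results on Demazure quiver varieties
\cite{Sa}, see also \cite{ST}.
We need them for all mesh algebras, so Section~\ref{sec:mesh} gives proofs, which
adapt known arguments.
Lemma~\ref{lem:CB} is a case of Crawley-Boevey's formula \cite[Lemma~1]{CB}.
The stratification and the operators on components come from Lusztig \cite{L} and
Kashiwara--Saito \cite{KS}.
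Proposition~\ref{prop:extremal} is an ideal-theoretic form of Savage's description
of the quiver varieties which are single points \cite[Section~5]{Sa}.

\subsection{Notation}
Modules are left modules, and they are finite-dimensional unless they are ideals
of a mesh algebra.
Paths are composed from right to left.
The simple module at a vertex $i$ is $S_i$, and $\alpha_i := \dimv(S_i)$.
We identify $\alpha_i$ with the corresponding simple root, and write $|\bd| := \sum_i d_i$.
For modules $M$ and $N$ put
\begin{gather*}
[M,N] := \dim\Hom(M,N), \qquad [M,N]^1 := \dim\Ext^1(M,N),\\
\langle M,N\rangle := [M,N]-[M,N]^1, \qquad
(M,N) := \langle M,N\rangle + \langle N,M\rangle.
\end{gather*}
These numbers are additive on direct sums, but in general not on exact sequences.
A module $R$ is \emph{rigid} if $[R,R]^1 = 0$.


\section{Schemes of representations}

Let $A = KQ/\cI$.
A point $M$ of $\rep(A,\bd)$ is a representation with spaces $M(i) = K^{d_i}$
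which satisfies the relations in $\cI$.
The group $G(\bd) := \prod_i \GL_{d_i}(K)$ acts by base change.
The orbit $\mathcal{O}_M$ and the tangent space $T_M$ at $M$ satisfy
\begin{equation}\label{eq:voigt}
\dim\mathcal{O}_M = \dim G(\bd) - [M,M], \qquad
\dim T_M = \dim G(\bd) - \langle M,M\rangle.
\end{equation}
The second formula is Voigt's Lemma \cite[Proposition~1.1]{Ga}.

We call $A$ \emph{balanced} if $\langle M,M\rangle \le [N,N]$ whenever $\dimv(M) = \dimv(N)$.
This is condition (ii) of Theorem~\ref{thm:main}.
If $A$ is balanced, then so is $A^{\mathrm{op}}$, by duality.
So is $A/AeA$ for any idempotent $e$, because its modules form a full subcategory
which is closed under extensions.

\begin{Lem}\label{lem:gap}
If $A$ is not balanced, then there is some $\bd$ such that, for every $n \ge 1$,
the scheme $\rep(A,n\bd)$ has two irreducible components whose dimensions differ by at least $n^2$.
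In particular, geometrically equidimensional algebras are balanced.
\end{Lem}

\begin{proof}
Choose $M$ and $N$ with the same dimension vector $\bd$ and $\langle M,M\rangle \ge [N,N]+1$.
By \eqref{eq:voigt}, a component through $M^n$ has dimension at most
$\dim G(n\bd) - n^2\langle M,M\rangle$.
A component containing the orbit of $N^n$ has dimension at least $\dim G(n\bd) - n^2[N,N]$.
\end{proof}


\section{Rigid modules}\label{sec:rigid}

In this section $Q$ may have loops.

\begin{Lem}\label{lem:universal}
Let $R$ be rigid, and let $[N,R]^1 = 0$.
For every large $n$ there is a module $N_n$ with dimension vector
$\dimv(N) + n\,\dimv(R)$ such that
\[
[N_n,N_n] \le [N,N] + n\,(N,R) + n^2[R,R].
\]
\end{Lem}

\begin{proof}
For $n \ge [R,N]^1$ choose an exact sequence $0 \to N \to N_n \to R^n \to 0$ whose
connecting map $\Hom(R,R^n) \to \Ext^1(R,N)$ is onto.
Then
\[
[R,N_n] = \langle R,N\rangle + n[R,R]
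\qquad\text{and}\qquad
[N,N_n] \le [N,N] + n[N,R].
\]
Now use $[N_n,N_n] \le [N,N_n] + n[R,N_n]$ and $[N,R] = \langle N,R\rangle$.
\end{proof}

For a rigid module $R$, we say that $M$ is \emph{$R$-adapted} if $[M,R]^1 = 0$ or $[R,M]^1 = 0$.

\begin{Prop}\label{prop:adapted}
Let $A$ be balanced and $R$ rigid.
If $M$ and $N$ are $R$-adapted and $\dimv(M) = \dimv(N)$, then $(M,R) = (N,R)$.
\end{Prop}

\begin{proof}
By symmetry it suffices to show $(M,R) \le (N,R)$.
Passing to $A^{\mathrm{op}}$ if necessary, we may assume that $[N,R]^1 = 0$.
The modules $M \oplus R^n$ and $N_n$ have the same dimension vector.
Hence, for all large $n$,
\[
\langle M,M\rangle + n\,(M,R) + n^2[R,R] \le [N_n,N_n] \le [N,N] + n\,(N,R) + n^2[R,R].
\]
Comparing the coefficients of $n$ gives the inequality.
\end{proof}

Every module is ${_A}A$-adapted.
This gives the following special case.

\begin{Cor}\label{cor:regular}
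If $A$ is balanced, then $(M,A) = \langle M,A\rangle + \dim M$ depends only on $\dimv(M)$.
\end{Cor}

\begin{proof}[Proof of Theorem~\ref{thm:gorenstein}]
By Lemma~\ref{lem:gap}, $A$ is balanced.
Take any module $M$ and an exact sequence $0 \to N \to P \to M \to 0$ with $P$ projective.
Applying $\Hom(-,A)$ gives
\[
\langle P,A\rangle = \langle M,A\rangle + [N,A].
\]
Corollary~\ref{cor:regular}, applied to $P$ and $M \oplus N$, gives
$\langle P,A\rangle = \langle M,A\rangle + \langle N,A\rangle$.
Thus $\Ext^2(M,A) \cong \Ext^1(N,A) = 0$, and so $\idim({_A}A) \le 1$.
The same argument applies to $A^{\mathrm{op}}$.

Next, fix a vertex $i$, and let $h$ be the dimension of $H := A/A(1-e_i)A$.
Free $H$-modules are rigid, so their orbits are open.
By equidimensionality,
\begin{equation}\label{eq:local}
\dim\rep(A,nh\alpha_i) = n^2h(h-1) \qquad (n \ge 0).
\end{equation}
Suppose that there are $l \ge 1$ loops at $i$.
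In $\rep(A,2h\alpha_i)$ consider the modules whose radical is semisimple of dimension $h$.
Such a module is given by an $h$-dimensional subspace $V \subset K^{2h}$ and $l$
jointly surjective maps $K^{2h}/V \to V$.
These modules form a subset of dimension $(1+l)h^2$.
Hence $(1+l)h^2 \le 4h(h-1)$, and so $l \le 2$.
\end{proof}


\section{Mesh algebras}\label{sec:mesh}

Throughout this section $\Pi$ is a mesh algebra of $\Gamma$, and $J \subset \Pi$
is the ideal generated by the arrows.
The opposite algebra is again a mesh algebra of $\Gamma$.
A module is \emph{nilpotent} if it is annihilated by a power of $J$.
Let $\Lambda(\bd)$ be the variety of nilpotent $\Pi$-modules with dimension vector $\bd$.
In this section all varieties carry their reduced structure.
Put
\[
L(\bd) := \sum_{i<j} m_{ij}d_id_j, \quad
q(\bd) := \sum_i d_i^2 - L(\bd), \quad
c_k(\bd) := 2d_k - \sum_{j \ne k} m_{kj}d_j.
\]
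Then $q(\bd + t\alpha_k) = q(\bd) + t\,c_k(\bd) + t^2$.

\subsection{Extensions with simple modules}
Fix a vertex $k$ and write $\rho_k = \sum_b \rho_b\, b$, where $b$ runs through the
arrows starting in $k$.
Let $t(b)$ be the end of $b$.
A module $M$ gives a complex
\begin{equation}\label{eq:complex}
M(k) \xrightarrow{\ (b)_b\ } \bigoplus_b M(t(b)) \xrightarrow{\ \delta_M = (\rho_b)_b\ } M(k).
\end{equation}

\begin{Lem}\label{lem:CB}
For $M \in \Lambda(\bd)$ the image of $\delta_M$ is $e_kJM$, and
\[
[S_k,M]^1 = [M,S_k]^1 = [S_k,M] + [M,S_k] - c_k(\bd).
\]
\end{Lem}

\begin{proof}
The matrices $\rho_k^{(j)}$ are invertible, so $e_kJ = \sum_b \rho_b\Pi + e_kJ^2$.
Iterating gives $e_kJ = \sum_b \rho_b\Pi + e_kJ^n$ for all $n \ge 1$.
Since $M$ is nilpotent, the first claim follows.
In particular, the cokernel of $\delta_M$ has dimension $[M,S_k]$.

The kernel of the first map in \eqref{eq:complex} is $\Hom(S_k,M)$.
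An extension $0 \to M \to E \to S_k \to 0$ is obtained by adjoining a vector $z$ to
$M(k)$ and prescribing the vectors $bz \in M(t(b))$.
The only condition is $\rho_kz = 0$, which says that $(bz)_b \in \Ker(\delta_M)$.
The extension splits exactly when $(bz)_b$ lies in the image of the first map.
So the middle homology of \eqref{eq:complex} is $\Ext^1(S_k,M)$.

The Euler characteristic of \eqref{eq:complex} is $c_k(\bd)$, which gives the
formula for $[S_k,M]^1$.
The formula for $[M,S_k]^1$ is dual.
\end{proof}

\subsection{Stratification by tops}
Since there are no loops, $I_k$ is the annihilator of $S_k$.
It contains $J$, and $I_k^2 = I_k$.
Hence for each module $M$ we have
\[
M/I_kM \cong S_k^{[M,S_k]}
\qquad\text{and}\qquad
[I_kM,S_k] = 0.
\]
Let $\Lambda(\bd)_{k,r} := \{ M \in \Lambda(\bd) \mid [M,S_k] = r \}$.
This set is locally closed, and it is open for $r = 0$.

\begin{Lem}\label{lem:bundle}
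Let $0 \le r \le d_k$ and $\bd' := \bd - r\alpha_k$.
The map $M \mapsto (I_kM)(k)$ makes $\Lambda(\bd)_{k,r}$ a locally trivial fibration
over the Grassmannian $\Gr(d_k-r,d_k)$.
The fibre over $K^{d_k-r}$ is, via $M \mapsto I_kM$, a vector bundle over $\Lambda(\bd')_{k,0}$.
The rank of this bundle and the dimension of the Grassmannian add up to $L(\bd) - L(\bd')$.
\end{Lem}

\begin{proof}
The space $(I_kM)(k)$ is the sum of the images of the arrows ending in $k$.
It has constant dimension on $\Lambda(\bd)_{k,r}$, so we get a $\GL_{d_k}(K)$-equivariant
morphism to the Grassmannian.
Such a morphism is locally trivial, since the orbit map from $\GL_{d_k}(K)$ to the
Grassmannian has local sections.

A point of the fibre consists of a module $M' \in \Lambda(\bd')_{k,0}$ together with
the images of the $r$ remaining basis vectors.
These images are $r$ arbitrary elements of $\Ker(\delta_{M'})$.
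By Lemma~\ref{lem:CB} the map $\delta_{M'}$ is onto.
So we get a vector bundle of rank
\[
r\Bigl(\sum_{j \ne k} m_{kj}d_j - (d_k-r)\Bigr).
\]
Adding $r(d_k-r)$ gives $L(\bd)-L(\bd')$.
\end{proof}

For a sequence $\bi = (i_1,\ldots,i_t)$ of vertices let $I_\bi := I_{i_1} \cdots I_{i_t}$.
This ideal contains $J^t$.
Thus $\Pi/I_\bi$ is finite-dimensional, and $\rep(\Pi/I_\bi,\bd)$ is closed in $\Lambda(\bd)$.

\begin{Prop}\label{prop:pure}
Every irreducible component of $\rep(\Pi/I_\bi,\bd)$, and every irreducible component
of $\Lambda(\bd)$, has dimension $L(\bd)$.
\end{Prop}

\begin{proof}
We use induction on $t$.
For $t = 0$ only the zero module occurs.
Let $t \ge 1$, $k := i_t$ and $\bi' := (i_1,\ldots,i_{t-1})$.
A module $M$ is annihilated by $I_\bi$ if and only if $I_kM$ is annihilated by $I_{\bi'}$.
Hence $\rep(\Pi/I_\bi,\bd) \cap \Lambda(\bd)_{k,r}$ is obtained by restricting the
vector bundle of Lemma~\ref{lem:bundle} to
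\[
\rep(\Pi/I_{\bi'},\bd') \cap \Lambda(\bd')_{k,0}.
\]
This set is open in $\rep(\Pi/I_{\bi'},\bd')$, so it is empty or of pure dimension $L(\bd')$.
Therefore $\rep(\Pi/I_\bi,\bd)$ is a finite union of locally closed subsets of pure
dimension $L(\bd)$.

A composition series shows that each $M \in \Lambda(\bd)$ is annihilated by $I_\bi$
for some $\bi$ of length $|\bd|$.
So $\Lambda(\bd)$ is a finite union of varieties $\rep(\Pi/I_\bi,\bd)$.
\end{proof}

\subsection{Extremal ideals}
By an \emph{open ideal} we mean a two-sided ideal $I$ of $\Pi$ which contains a power of $J$.
Let $\bd(I)$ be the dimension vector of the left module $\Pi/I$, and put
\[
\phi(\bd) := |\bd| - q(\bd).
\]

\begin{Lem}\label{lem:phi}
For every open ideal $I$ we have $\phi(\bd(I)) \ge 0$.
\end{Lem}

\begin{proof}
Let $\bd := \bd(I)$.
The module $\Pi/I$ and its generator $1$ define a point of
$\Lambda(\bd) \times \bigoplus_i K^{d_i}$ whose stabilizer in $G(\bd)$ is trivial.
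By Proposition~\ref{prop:pure} we get $\dim G(\bd) \le L(\bd) + |\bd|$.
\end{proof}

We call an open ideal $I$ \emph{extremal} if $\phi(\bd(I)) = 0$.

Let $\varrho$ be a weight which takes the value $1$ on all simple coroots.
Define an action of $W$ on the root lattice by $\varrho - w \bullet \bd = w(\varrho - \bd)$.
Explicitly,
\[
s_k \bullet \bd = \bd + (1 - c_k(\bd))\alpha_k.
\]
The number $1 - c_k(w \bullet 0)$ is the height of the root $w^{-1}\alpha_k$.
So it is positive if $\ell(s_kw) > \ell(w)$ and negative otherwise \cite[Lemma~3.11]{Kac}.

\begin{Lem}\label{lem:moves}
Let $I$ be extremal, let $\bd := \bd(I)$, and let $k$ be a vertex.
\begin{itemize}
\item[(a)]
If $1 - c_k(\bd) > 0$, then $I_kI$ is extremal and $\bd(I_kI) = s_k \bullet \bd$.
\item[(b)]
We have $1 - c_k(\bd) < 0$ if and only if $[S_k,\Pi/I] > 0$.
In this case $\Ext^1_\Pi(S_k,\Pi/I) = 0$, and $I = I_kI'$ for an extremal ideal $I'$
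with $\bd(I') = s_k \bullet \bd$.
\end{itemize}
\end{Lem}

\begin{proof}
Put $g := \dim(I/I_kI) = [I,S_k]$ and $h := [S_k,\Pi/I]$.
The exact sequence
\[
0 \to \Hom(\Pi/I,S_k) \to \Hom(\Pi,S_k) \to \Hom(I,S_k) \to \Ext^1_\Pi(\Pi/I,S_k) \to 0
\]
and Lemma~\ref{lem:CB} give $g - h = 1 - c_k(\bd)$.
Since $\phi(\bd) = 0$, it follows that
\begin{equation}\label{eq:phi}
\phi(\bd + t\alpha_k) = t(g-h-t).
\end{equation}
Let $I'/I$ be the sum of all submodules of $\Pi/I$ which are isomorphic to $S_k$.
It is stable under right multiplication, so $I'$ is an open ideal, and
$\bd(I') = \bd - h\alpha_k$.
Lemma~\ref{lem:phi} and \eqref{eq:phi} give $0 \le -gh$.
Thus $g = 0$ or $h = 0$.

If $1 - c_k(\bd) > 0$, then $h = 0$ and $\bd(I_kI) = \bd + g\alpha_k = s_k \bullet \bd$.
By \eqref{eq:phi} the open ideal $I_kI$ is extremal.
This proves (a).

Since $gh = 0$, we have $g - h < 0$ if and only if $h > 0$.
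In this case $g = 0$.
Then $\Ext^1_\Pi(\Pi/I,S_k) = 0$, and so $\Ext^1_\Pi(S_k,\Pi/I) = 0$ by Lemma~\ref{lem:CB}.
Moreover $\bd(I') = s_k \bullet \bd$, and $I'$ is extremal by \eqref{eq:phi}.
Finally, $I = I_kI \subseteq I_kI' \subseteq I$.
\end{proof}

\begin{Prop}\label{prop:extremal}
The ideal $I_w$ does not depend on the reduced expression of $w$, and $\bd(I_w) = w \bullet 0$.
The extremal ideals of $\Pi$ are exactly the ideals $I_w$ with $w \in W$.
\end{Prop}

\begin{proof}
The ideal $\Pi$ is extremal, and it is the only open ideal with $\bd(I) = 0$.
By Lemma~\ref{lem:moves}(a) and induction on $\ell(w)$, the product along a reduced
expression of $w$ is extremal with dimension vector $w \bullet 0$.

Conversely, let $I$ be extremal with $\bd(I) = w \bullet 0$, and let
$w = s_{i_1} \cdots s_{i_t}$ be any reduced expression with $t \ge 1$.
Lemma~\ref{lem:moves}(b) gives $I = I_{i_1}I'$ with $I'$ extremal and
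$\bd(I') = s_{i_1}w \bullet 0$.
By induction, $I = I_{i_1} \cdots I_{i_t}$.
In particular, $I_w$ is well defined.

It remains to show that $\bd(I) \in W \bullet 0$ for every extremal ideal $I \ne \Pi$.
Some $S_k$ lies in the socle of $\Pi/I$.
By Lemma~\ref{lem:moves}(b) we have $\bd(I) = s_k \bullet \bd(I')$ for an extremal
ideal $I'$ of smaller codimension, and induction applies.
\end{proof}

\subsection{Irreducible components}
This subsection is not needed for Theorem~\ref{thm:main}.
By a \emph{component} we mean an irreducible component of some $\Lambda(\bd)$.

For a component $Z$ let $\vep_k(Z)$ be the generic value of $[M,S_k]$ on $Z$.
By Lemma~\ref{lem:bundle} and Proposition~\ref{prop:pure}, the assignment
$M \mapsto I_kM$ induces a bijection $Z \mapsto E_kZ$ from the components of
$\Lambda(\bd)$ with $\vep_k = r$ to the components of $\Lambda(\bd-r\alpha_k)$ with $\vep_k = 0$.
It takes general modules of $Z$ to general modules of $E_kZ$.
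In particular, $Z$ is determined by $\vep_k(Z)$ and $E_kZ$.

Dually, let $\soc_k(M)$ be the $S_k$-isotypic part of the socle of $M$.
We define $\vep_k^*(Z)$ and $E_k^*Z$ using $[S_k,M]$ and $M \mapsto M/\soc_k(M)$.

\begin{Lem}\label{lem:recursion}
Let $Z$ be a component, $r := \vep_k(Z)$ and $Z' := E_kZ \subseteq \Lambda(\bd')$.
For a vertex $j$ put $u := 0$ if $j \ne k$, and
$u := \max\{0,\ r - \vep_k^*(Z') + c_k(\bd')\}$ if $j = k$.
Then
\[
\vep_j^*(Z) = \vep_j^*(Z') + u, \qquad
\vep_k(E_j^*Z) = r-u, \qquad
E_kE_j^*Z = E_j^*Z'.
\]
\end{Lem}

\begin{proof}
Let $M$ be general in $Z$, and let $M' := I_kM$.
We claim that $M \cong M_0 \oplus S_k^u$ with $M' \subseteq M_0$ and $\soc_j(M_0) = \soc_j(M')$.
For $j \ne k$ take $M_0 = M$.
For $j = k$, Lemma~\ref{lem:bundle} shows that $M$ is given by $r$ general classes
in $\Ext^1(S_k,M')$.
This space has dimension $\vep_k^*(Z') - c_k(\bd')$ by Lemma~\ref{lem:CB}.
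So after a base change $u$ of the classes vanish and the others are linearly independent.
This proves the claim.

Thus $\dim\soc_j(M) = \dim\soc_j(M') + u$, and there is an exact sequence
\[
0 \to M'/\soc_j(M') \to M/\soc_j(M) \to S_k^{r-u} \to 0.
\]
Its first term has no quotient isomorphic to $S_k$.
The formulas follow.
\end{proof}

\begin{Prop}\label{prop:independent}
Take two mesh algebras of $\Gamma$, possibly over different algebraically closed fields.
There is a bijection $\Phi$ between their sets of components which preserves dimension
vectors and all $\vep_k$ and $\vep_k^*$, and which commutes with all $E_k$ and $E_k^*$.
\end{Prop}

\begin{proof}
Suppose that $\Phi$ is constructed in total dimension less than $n$, where $n \ge 1$,
and let $Z$ be a component of total dimension $n$.
For each $k$ with $\vep_k(Z) > 0$ define a component $\Phi_k(Z)$ for the second algebra by
\[
\vep_k(\Phi_k(Z)) = \vep_k(Z)
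\qquad\text{and}\qquad
E_k\Phi_k(Z) = \Phi(E_kZ).
\]
Dually, define $\Phi_j^*(Z)$ for each $j$ with $\vep_j^*(Z) > 0$.
There is at least one such $k$ and at least one such $j$.

By Lemma~\ref{lem:recursion} and induction, $\vep_j^*(\Phi_k(Z)) = \vep_j^*(Z)$ for all $j$.
If this number is positive, the lemma also shows that $E_j^*\Phi_k(Z)$ and
$\Phi(E_j^*Z)$ have the same value of $\vep_k$ and the same image under $E_k$.
So they are equal, and therefore $\Phi_k(Z) = \Phi_j^*(Z)$.

Hence all $\Phi_k(Z)$ and $\Phi_j^*(Z)$ agree, and we call their common value $\Phi(Z)$.
We have seen that $\Phi$ preserves all $\vep_j^*$, and dually it preserves all $\vep_k$.
It commutes with $E_k$ and $E_k^*$ by construction.
Exchanging the two algebras gives the inverse map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crystal}]
Let $w = s_{i_1} \cdots s_{i_t}$ be reduced.
By Proposition~\ref{prop:pure}, the irreducible components of $\rep(\Pi_w,\bd)$ are the
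components $Z$ of $\Lambda(\bd)$ whose general module is annihilated by $I_w$.
This means that $E_{i_1} \cdots E_{i_t}Z = \Lambda(0)$.
By Proposition~\ref{prop:independent} we may assume that $\Pi$ is the classical
preprojective algebra over $\mathbb{C}$.

In that case Kashiwara and Saito \cite[Theorem~5.3.2]{KS} identify the set of components
with $B(\infty)$.
The components of $\Lambda(\bd)$ have weight $-\bd$, the point $\Lambda(0)$ is the highest
element $b_\infty$, and $E_k$ becomes $\tilde e_k^{\max}$.
The Demazure crystal is
\[
B_{w^{-1}}(\infty) = \{ \tilde f_{i_t}^{a_t} \cdots \tilde f_{i_1}^{a_1}b_\infty \mid a_1,\ldots,a_t \ge 0 \},
\]
and each $B_v(\infty) \cup \{0\}$ is stable under all $\tilde e_k$ \cite[Proposition~3.2.5]{Ka}.
By induction on $t$ it follows that $b \in B_{w^{-1}}(\infty)$ if and only if
$\tilde e_{i_1}^{\max} \cdots \tilde e_{i_t}^{\max}b = b_\infty$.
\end{proof}


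\section{Quivers without loops}\label{sec:noloops}

In Sections~\ref{sec:graph} and~\ref{sec:relations} we assume that $A = KQ/\cI$ is
balanced and that $Q$ has no loops.
Thus all simple modules are rigid.
Let $\ba = (a_i)$ be the dimension vector of ${_A}A$.
Our aim is to write $A$ as the quotient of a mesh algebra by an extremal ideal.

\subsection{Definition of a graph}\label{sec:graph}
Let $i \ne j$ be vertices, and let $p = [S_j,S_i]^1$ be the number of arrows $j \to i$.
Choose an exact sequence
\begin{equation}\label{eq:U}
0 \to S_i^p \to U_{ij} \to S_j \to 0
\end{equation}
whose connecting map $\Hom(S_i^p,S_i) \to \Ext^1(S_j,S_i)$ is bijective.
Then $[U_{ij},S_i] = [U_{ij},S_i]^1 = 0$ and $[S_i,U_{ij}] = p$.
Define
\[
m_{ij} := p + [S_i,U_{ij}]^1,
\]
so that $(U_{ij},S_i) = 2p - m_{ij}$.

\begin{Lem}\label{lem:linear}
If $M$ is $S_i$-adapted with dimension vector $\bd$, then
\[
(M,S_i) = 2d_i - \sum_{j \ne i} m_{ij}d_j.
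\]
\end{Lem}

\begin{proof}
The formula holds for $S_i$ and for the modules $U_{ij}$.
Hence it holds for every direct sum $N$ of such modules, and these satisfy $[N,S_i]^1 = 0$.
For large $n$, the $S_i$-adapted module $M \oplus S_i^n$ has the dimension vector of such an $N$.
By Proposition~\ref{prop:adapted} the formula holds for $M \oplus S_i^n$, and hence for $M$.
\end{proof}

\begin{Lem}\label{lem:dimA}
We have
$\dim A = \sum_i a_i^2 - \frac12\sum_{i<j}(m_{ij}+m_{ji})a_ia_j$.
\end{Lem}

\begin{proof}
Corollary~\ref{cor:regular}, applied to $A$ and $\bigoplus_i S_i^{a_i}$, gives
\[
2\dim A = (A,A) = \sum_i a_i\,(A,S_i).
\]
The projective module $A$ is $S_i$-adapted, so Lemma~\ref{lem:linear} computes each term.
\end{proof}

\begin{Lem}\label{lem:symmetric}
For all $i \ne j$ we have $m_{ij} = m_{ji}$.
\end{Lem}

\begin{proof}
Replacing $A$ by the balanced algebra $A/A(1-e_i-e_j)A$ does not change $m_{ij}$ and $m_{ji}$.
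So we may assume that $i$ and $j$ are the only vertices.
It suffices to prove
\begin{equation}\label{eq:lower}
\dim A \ge a_i^2 + a_j^2 - m_{ij}a_ia_j.
\end{equation}
Indeed, since $a_ia_j > 0$, Lemma~\ref{lem:dimA} then gives $m_{ij} \ge m_{ji}$,
and we can exchange $i$ and $j$.

Write $U := U_{ij}$, $\kappa := [S_i,U]^1$ and $m := m_{ij} = p + \kappa$.
From \eqref{eq:U} we get an exact sequence
\[
\Hom(S_i^p,U) \xrightarrow{\ \partial\ } \Ext^1(S_j,U) \to \Ext^1(U,U) \to \Ext^1(S_i^p,U).
\]
In the composition $\End(S_i^p) \to \Ext^1(S_j,S_i^p) \to \Ext^1(S_j,U)$, the first map
is bijective by the choice of \eqref{eq:U}, and the second is onto because $S_j$ is rigid.
This composition factors through $\partial$, so $\partial$ is onto.
Hence $[U,U]^1 \le p\kappa$ and $\langle U,U\rangle \ge 1 - p\kappa$.

For large $n$ put $y := a_i + n - pa_j$ and $M := U^{a_j} \oplus S_i^y$.
Then $\dimv(M) = \ba + n\alpha_i$, and
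\begin{align*}
\langle M,M\rangle
&\ge a_j^2(1-p\kappa) + a_jy(p-\kappa) + y^2
 = a_j^2 + (y+pa_j)(y-\kappa a_j)\\
&= a_i^2 + a_j^2 - ma_ia_j + n(2a_i - ma_j) + n^2.
\end{align*}
Now apply Lemma~\ref{lem:universal} with $N = A$ and $R = S_i$.
Together with Lemma~\ref{lem:linear}, it gives a module $N_n$ with the same dimension
vector as $M$ and
\[
[N_n,N_n] \le \dim A + n(2a_i - ma_j) + n^2.
\]
Since $\langle M,M\rangle \le [N_n,N_n]$, we obtain \eqref{eq:lower}.
\end{proof}

So the numbers $m_{ij}$ define a graph $\Gamma$ with vertex set $Q_0$.
In terms of its quadratic form $q$, Lemma~\ref{lem:dimA} says that
\begin{equation}\label{eq:extremal}
\dim A = q(\ba).
\end{equation}

\subsection{Construction of mesh relations}\label{sec:relations}
Fix $i \ne j$, and write $m := m_{ij}$.
Let $X$ be the vector space spanned by the arrows $i \to j$ of $Q$, and let $Y$ be the
one spanned by the arrows $j \to i$.
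Put $p' := \dim X$ and $p := \dim Y$.
For $\sigma \in e_i\cI e_i$ we form the matrix $\sigma^{(j)}$ as in Section~\ref{sec:main},
and regard it as a linear map $X^* \to Y$.
Thus a path $ab$ with $a \in Y$ and $b \in X$ corresponds to the map $v \mapsto v(b)a$.
Let
\[
C := \{ \sigma^{(j)} \mid \sigma \in e_i\cI e_i \} \subseteq \Hom_K(X^*,Y).
\]
For a subspace $V \subseteq X^*$ put $CV := \sum_{c \in C} c(V)$ and
\[
\ov V := \{ v \in X^* \mid c(v) \in CV \text{ for all } c \in C \}.
\]
Then $V \subseteq \ov V$ and $C\ov V = CV$.
We call $V$ \emph{closed} if $V = \ov V$.
Thus $\ov V$ is the smallest closed subspace which contains $V$.

\begin{Lem}\label{lem:closed}
Every closed subspace $V$ satisfies $\dim CV = \dim V + p - m$.
\end{Lem}

\begin{proof}
Define a representation $M$ supported on $i$ and $j$ by
\[
M(j) := K \qquad\text{and}\qquad M(i) := V \oplus Y/CV.
\]
An arrow $b \in X$ acts by $(v,y) \mapsto v(b)$, and an arrow $a \in Y$ acts by
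$1 \mapsto (0,a+CV)$.
The paths $j \to i \to j$ act as zero.
Hence so do all paths of length at least two, except for the paths $i \to j \to i$.
An element $\sigma \in e_i\cI e_i$ sends $(v,y)$ to $(0,\sigma^{(j)}(v)+CV) = 0$.
So $M$ is an $A$-module.
We have $[M,S_i] = \dim V$ and $[S_i,M] = \dim Y/CV$.

We claim that $[S_i,M]^1 = 0$.
Let $0 \to M \to E \to S_i \to 0$ be exact, and choose $z \in E(i) \setminus M(i)$.
Define $v \in X^*$ by $v(b) := bz \in M(j)$.
The equations $\sigma z = 0$ say that $c(v) \in CV$ for all $c \in C$.
Since $V$ is closed, $v \in V$.
The vector $z - (v,0)$ is annihilated by all arrows, so the sequence splits.

We also claim that $[M,S_i]^1 = 0$.
Let $0 \to S_i \to E \to M \to 0$ be exact.
We identify $E(j)$ with $M(j) = K$.
Then the paths $j \to i \to j$ act as zero on $E$ as well.
Define $f \colon Y \to E(i)$ by $f(a) := a \cdot 1$.
Applying $\sigma \in e_i\cI e_i$ to a preimage of $(v,0)$ gives $f(\sigma^{(j)}(v)) = 0$
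for all $v \in V$.
Thus $f(CV) = 0$.
The composition of $f$ with $E(i) \to M(i)$ has kernel $CV$, so $f(Y) \cap S_i = 0$.
Choose a complement of $S_i$ in $E(i)$ which contains $f(Y)$.
Together with $E(j)$ it forms a submodule complementary to $S_i$, so the sequence splits.

Therefore $M$ is $S_i$-adapted, and $(M,S_i) = \dim M(i)$.
By Lemma~\ref{lem:linear} we also have $(M,S_i) = 2\dim M(i) - m$.
Hence $\dim M(i) = m$, which is the assertion.
\end{proof}

\begin{Lem}\label{lem:rank}
We have $p \le m$ and $p' \le m$, and $C$ contains a map of rank $p+p'-m$.
\end{Lem}

\begin{proof}
The inequality $p \le m$ holds by the definition of $m$.
Lemma~\ref{lem:closed} for $V = X^*$ gives $\dim CX^* = p+p'-m$.
Since $CX^* \subseteq Y$, we get $p' \le m$.
It remains to find $c \in C$ with image $CX^*$.

Choose a chain of closed subspaces
\[
\ov{0} = V_0 \subsetneq V_1 \subsetneq \cdots \subsetneq V_r = X^*
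\]
which cannot be refined.
Note that $CV_0 = 0$.
For $1 \le t \le r$, each $c \in C$ induces a map
\[
c_t \colon V_t/V_{t-1} \to CV_t/CV_{t-1}.
\]
By Lemma~\ref{lem:closed} both spaces have the same dimension, say $n_t$.

Let $v \in V_t \setminus V_{t-1}$.
The closure of $V_{t-1} + Kv$ is $V_t$, and so $CV_t = CV_{t-1} + Cv$.
Hence the condition $c_t(v + V_{t-1}) = 0$ defines a subspace of codimension $n_t$ in $C$.
This subspace depends only on the point defined by $v$ in the projective space of
$V_t/V_{t-1}$, which has dimension $n_t - 1$.
Therefore the elements $c$ for which $c_t$ is not injective form a subset of dimension
at most $\dim C - 1$.

For general $c \in C$ all the maps $c_t$ are thus bijective, and then $c(X^*) = CX^*$.
\end{proof}

\begin{Prop}\label{prop:quotient}
There are a mesh algebra $\Pi$ of $\Gamma$ and a surjective homomorphism $\Pi \to A$
which preserves the vertex idempotents and whose kernel is an open ideal.
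\end{Prop}

\begin{proof}
By Lemmas~\ref{lem:symmetric} and~\ref{lem:rank} we can regard $Q$ as a subquiver of $\ov\Gamma$.
Let $\pi \colon K\ov\Gamma \to A$ extend the projection $KQ \to A$ by sending the
additional arrows to zero.

Fix a vertex $i$.
The parts of degree two of the elements of $e_i\cI e_i$ form a finite-dimensional vector space.
For each $j \ne i$, the condition that $\sigma^{(j)}$ has rank at least $p+p'-m$ defines
an open subset of this space, and by Lemma~\ref{lem:rank} this subset is non-empty.
So one element $\sigma \in e_i\cI e_i$ satisfies the condition for all $j$.

For each $j$, the $p \times p'$ matrix $\sigma^{(j)}$ can be completed to an invertible
$m \times m$ matrix.
Indeed, its rank falls short of $p$ by at most $m-p'$.
So we can add $m-p'$ columns to reach rank $p$, and then $m-p$ rows to reach rank $m$.

The new entries belong to paths $i \to j \to i$ which contain an additional arrow.
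Adding these terms to $\sigma$ gives a mesh relation $\rho_i$ at $i$ with $\pi(\rho_i) = 0$.
Thus $\pi$ factors through the mesh algebra defined by the $\rho_i$.
The kernel is open because $\cI$ is admissible.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:gap} shows that (i) implies (ii), and it also gives the last statement
of the theorem.

Assume (ii).
By Proposition~\ref{prop:quotient} we have $A \cong \Pi/I$, where $\Pi$ is a mesh algebra
of a graph with vertex set $Q_0$ and $I$ is an open ideal with $\bd(I) = \ba$.
By \eqref{eq:extremal} the ideal $I$ is extremal.
Proposition~\ref{prop:extremal} gives $I = I_w$ for some $w \in W$, so (iii) holds.

Finally, Proposition~\ref{prop:pure} shows that (iii) implies (i), and it gives the
dimension formula.
\end{proof}

The graph and the Weyl group element can be read off from $A$.
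The dimension formula for $\bd = \alpha_i + \alpha_j$ shows that $m_{ij}$ is the larger of
the numbers of arrows $i \to j$ and $j \to i$ in $Q$.
The element $w$ is then determined by $w\varrho = \varrho - \dimv({_A}A)$.

\begin{proof}[Proof of Corollary~\ref{cor:extreme}]
(a) By Theorem~\ref{thm:main} we may assume that $A = \Pi_w$, where $\Gamma$ has vertex set $Q_0$.
If $A$ is selfinjective, then every $S_k$ occurs in the socle of $A$.
By Lemma~\ref{lem:moves}(b) we get $\ell(s_kw) < \ell(w)$ for all $k$.
This forces $W$ to be finite and $w = w_0$.
Conversely, if $w = w_0$, the same lemma gives $\Ext^1_\Pi(S_k,A) = 0$ for all $k$.
Then $\Ext^1_A(S_k,A) = 0$ for all $k$, so $A$ is selfinjective.

(b) For hereditary $A$ the schemes $\rep(A,\bd)$ are affine spaces.
For the converse, recall that $\rep(A,\bd)$ is always connected.
If it is irreducible or Cohen--Macaulay, then it is equidimensional, and it stays
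connected after removing a closed subset of codimension at least two.
In the Cohen--Macaulay case the last assertion is Hartshorne's connectedness theorem \cite{H}.
So we may assume that $A = \Pi_w$ as in (a).
Let $w = s_{i_1} \cdots s_{i_t}$ be reduced.

Suppose that a letter $i$ occurs twice.
Between two successive occurrences there is a letter $j$ with $m := m_{ij} > 0$,
because the expression is reduced.
Hence $I_w \subseteq I_iI_jI_i$.
Let $\bd := (m+1)\alpha_i + \alpha_j$ and $M \in \Lambda(\bd)$.
Then $I_iM$ has top $S_j$, so $I_jI_iM$ is supported at $i$ and $I_iI_jI_iM = 0$.
Thus the variety underlying $\rep(A,\bd)$ is $\Lambda(\bd)$.

A point of $\Lambda(\bd)$ is a pair of maps $x \colon K^m \to K^{m+1}$ and
$y \colon K^{m+1} \to K^m$, which collect the arrows $j \to i$ and $i \to j$, respectively.
Nilpotency means that $yx = 0$, and the relations then reduce to $x\rho_i^{(j)}y = 0$.
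If $x$ is injective, this forces $y = 0$.
So $\Lambda(\bd)$ is the union of the closed sets $\{y = 0\}$ and $\{x \text{ is not injective}\}$.
Neither contains the other, and their intersection has codimension two.
Removing this intersection disconnects $\Lambda(\bd)$, a contradiction.

So every vertex occurs exactly once among $i_1,\ldots,i_t$.
A $\Pi$-module is annihilated by $I_w$ if and only if it has a filtration whose factors,
from the bottom to the top, are direct sums of copies of $S_{i_1},\ldots,S_{i_t}$.
Here this means that the arrows $i_r \to i_s$ with $r < s$ act as zero.
The remaining arrows form an acyclic quiver, and all its representations satisfy the
mesh relations.
Hence $A$ is the path algebra of this quiver.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:loops}]
(a) If $\gldim(A)$ is finite, then it equals $\idim({_A}A)$.
So the claim follows from Theorem~\ref{thm:gorenstein}.

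(b) The algebras $\Pi_w$ have both properties by Proposition~\ref{prop:pure}.
Conversely, assume both properties, fix a vertex $i$, and put $f(n) := \dim\rep(A,n\alpha_i)$.
Since $f$ is a polynomial, \eqref{eq:local} gives $f(n) = (1-1/h)n^2$ for all $n$.
But $f(1) = 0$, so $h = 1$ and there is no loop at $i$.
Now Theorem~\ref{thm:main} applies.

(c) The scheme $\rep(A,\alpha_i)$ has a single point, with tangent space $\Ext^1_A(S_i,S_i)$.
If it is reduced for all $i$, then $Q$ has no loops.
So the claim follows from Corollary~\ref{cor:extreme}(b).
\end{proof}


\begin{thebibliography}{BIRS}

\bibitem[B]{B}
G. Bobi\'nski,
\emph{Algebras with irreducible module varieties III: Birkhoff varieties},
Int. Math. Res. Not. IMRN (2021), no.~4, 2497--2525.

\bibitem[BS1]{BS1}
G. Bobi\'nski, J. Schr\"oer,
\emph{Algebras with irreducible module varieties I},
Adv. Math. 343 (2019), 624--639.
Section numbers refer to arXiv:1709.05841.

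\bibitem[BS2]{BS2}
G. Bobi\'nski, J. Schr\"oer,
\emph{Algebras with irreducible module varieties II: Two vertex case},
J. Algebra 518 (2019), 384--411.

\bibitem[BZ]{BZ}
G. Bobi\'nski, G. Zwara,
\emph{Two vertex geometrically irreducible algebras},
arXiv:2311.06173.

\bibitem[Bo]{Bo}
K. Bongartz,
\emph{A geometric version of the Morita equivalence},
J. Algebra 139 (1991), 159--171.

\bibitem[BIRS]{BIRS}
A. B. Buan, O. Iyama, I. Reiten, J. Scott,
\emph{Cluster structures for 2-Calabi--Yau categories and unipotent groups},
Compos. Math. 145 (2009), 1035--1079.

\bibitem[CB]{CB}
W. Crawley-Boevey,
\emph{On the exceptional fibres of Kleinian singularities},
Amer. J. Math. 122 (2000), 1027--1037.

\bibitem[Ga]{Ga}
P. Gabriel,
\emph{Finite representation type is open},
in: Representations of algebras, Lecture Notes in Math. 488, Springer, 1975, 132--155.

\bibitem[GLS]{GLS}
C. Gei{\ss}, B. Leclerc, J. Schr\"oer,
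\emph{Kac--Moody groups and cluster algebras},
Adv. Math. 228 (2011), 329--433.

\bibitem[H]{H}
R. Hartshorne,
\emph{Complete intersections and connectedness},
Amer. J. Math. 84 (1962), 497--508.

\bibitem[IR]{IR}
O. Iyama, I. Reiten,
\emph{Fomin--Zelevinsky mutation and tilting modules over Calabi--Yau algebras},
Amer. J. Math. 130 (2008), 1087--1149.

\bibitem[Kac]{Kac}
V. G. Kac,
\emph{Infinite-dimensional Lie algebras},
third edition, Cambridge University Press, 1990.

\bibitem[Ka]{Ka}
M. Kashiwara,
\emph{The crystal base and Littelmann's refined Demazure character formula},
Duke Math. J. 71 (1993), 839--858.

\bibitem[KS]{KS}
M. Kashiwara, Y. Saito,
\emph{Geometric construction of crystal bases},
Duke Math. J. 89 (1997), 9--36.

\bibitem[L]{L}
G. Lusztig,
\emph{Quivers, perverse sheaves, and quantized enveloping algebras},
J. Amer. Math. Soc. 4 (1991), 365--421.

\bibitem[Sa]{Sa}
A. Savage,
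\emph{Quiver varieties and Demazure modules},
Math. Ann. 335 (2006), 31--46.

\bibitem[ST]{ST}
A. Savage, P. Tingley,
\emph{Quiver Grassmannians, quiver varieties and the preprojective algebra},
Pacific J. Math. 251 (2011), 393--429.

\end{thebibliography}

\end{document}
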